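\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\secref}[1]{Section~\textup{\ref{#1}}}
\newcommand{\thmref}[1]{Theorem~\textup{\ref{#1}}}
\newcommand{\lemref}[1]{Lemma~\textup{\ref{#1}}}
\newcommand{\propref}[1]{Proposition~\textup{\ref{#1}}}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\Al}{\mathbb A}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\CC}{\mathcal C}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Cay}{Cay}

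\newcommand{\norm}[1]{\left\| #1 \right\|}

\begin{document}

\title[Homotopies of twists]
{The $K$-theory of twisted group and groupoid $C^*$-algebras is not
homotopy invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a homotopy of $2$-cocycles on a finitely generated group
for which evaluation at a point fails to be an isomorphism on the
$K$-theory of the reduced twisted $C^*$-algebras. We also construct a
homotopy of $2$-cocycles on an $r$-discrete groupoid along which the
$K$-groups run through continuum many isomorphism classes.
\end{abstract}

\maketitle

\section{Introduction}

Quigg and Sieben \cite{qs} showed that $r$-discrete groupoids and their
inverse semigroups of open $G$-sets produce the same crossed products.
Their correspondence has since been extended to twisted actions
\cite{sie}, \cite{be1}, \cite{be2}. Twists are an essential part of the
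subject: by a theorem of Renault \cite{ren}, the separable $C^*$-algebras
with a Cartan subalgebra are reduced twisted groupoid algebras.

The usual way to compute the $K$-theory of a twisted algebra is to deform
the twist until it disappears. That this leaves the $K$-theory unchanged
was proved for $\Z^n$ by Elliott \cite{ell}, and for discrete subgroups
of simply connected solvable Lie groups by Packer and Raeburn \cite{pr}.
A homotopy of cocycles $(\sigma_t)_{t\in J}$ on a group $G$ defines a
$C^*$-algebra $A_J$ with evaluation maps
$\ev_t\colon A_J\to C^*_r(G,\sigma_t)$. Echterhoff, L\"uck, Phillips and
Walters \cite{elpw} proved that every $\ev_t$ is an isomorphism on
$K$-theory if $G$ satisfies the Baum--Connes conjecture with
coefficients. Gillaspy asked whether homotopic cocycles on a groupoid
always give isomorphic $K$-groups, and showed that they do for several
classes of groupoids \cite{gil1}, \cite{gil2}. B\"onicke \cite{bon}
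proved homotopy invariance for ample groupoids satisfying the
Baum--Connes conjecture with coefficients. To our knowledge, no failure
of homotopy invariance for reduced algebras has been recorded, either for
groups or for groupoids.

Here we show that it fails for both. \thmref{group} gives a finitely
generated group and a homotopy of cocycles for which some $\ev_t$ is not
an isomorphism on $K_0$. Thus the conclusion of the theorem of
\cite{elpw} is false for general groups. \thmref{groupoid} gives an
action of a countable group on a compact metrizable space, and a homotopy
of cocycles starting at the trivial one, along which the $K_1$-groups of
the reduced twisted groupoid algebras fall into continuum many
isomorphism classes. This answers the reduced version of Gillaspy's
question in the negative.

Both examples begin with a group containing an expander sequence
$(\Theta_n)$, as constructed by Gromov \cite{gro} and Osajda \cite{osa}.
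We use the spectral projection which Higson, Lafforgue and Skandalis
\cite{hls} attached to such a sequence. Cocycles on the group let us
switch each graph $\Theta_n$ on or off in this projection, independently
of the others. A single homotopy then carries uncountably many essentially
different projections, whereas the $K$-theory of a separable
$C^*$-algebra is countable.

To do without a coefficient algebra we need the projections to lie in a
group algebra. We arrange this by imposing an error-correcting code on
every translate of every $\Theta_n$. The use of linear subshifts to build
group ring elements with prescribed spectral behavior goes back to Austin
\cite{aus}; see also \cite{gra}. The closest recent work is the preprint
\cite{oai}, which announces a projection of irrational trace in a reduced
group $C^*$-algebra, and hence a counterexample to the Baum--Connes
conjecture without coefficients. That announcement prompted our search
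for such projections. We have not compared the constructions, which may
well overlap in the untwisted case, and we use no result of \cite{oai}.

Our results have limits. For groups we prove that an evaluation map is
not an isomorphism, but not that the $K$-groups differ as abstract
groups. Our examples are not exact, and we prove nothing about full
$C^*$-algebras.

Section 2 contains conventions and a Baire category lemma. In section 3
we study the group containing the expanders and define the cocycles. The
codes are constructed in section 4 and the projections in section 5.
Sections 6 and 7 contain the theorems for groups and for groupoids. We
finish with an application to actions on Kirchberg algebras.

\section{Preliminaries}
\label{prelim}

Let a countable group $H$ act on a second countable locally compact
Hausdorff space $X$, and let $\sigma\colon H\times H\to\T$ be a
normalized $2$-cocycle. Consider the $^*$-algebra of finite sums
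$\sum\phi_gu_g$, where $\phi_g\in C_0(X)$ and the unitaries $u_g$
implement the action and satisfy $u_gu_k=\sigma(g,k)u_{gk}$. For $x\in X$
its \emph{regular representation} $\pi_x$ on $\ell^2(H)$ is given by
\[
\pi_x(\phi)\delta_k=\phi(kx)\delta_k
\quad\text{and}\quad
\pi_x(u_g)\delta_k=\sigma(g,k)\delta_{gk}.
\]
The completion in the norm $\sup_x\norm{\pi_x(\cdot)}$ is
$C_0(X)\rtimes_{\sigma,r}H$. This is the reduced $C^*$-algebra
$C^*_r(\G,\sigma)$ of the $r$-discrete groupoid $\G=H\ltimes X$, twisted
by the pull-back of $\sigma$. Matrix coefficients depend continuously on
$x$, so the $\pi_x$ form a faithful family even when $x$ is restricted to
a dense subset.

\begin{defn}
A \emph{homotopy of cocycles} over a compact interval $J$ is a family
$(\sigma_t)_{t\in J}$ of normalized $2$-cocycles such that
$t\mapsto\sigma_t(g,k)$ is continuous for all $g,k\in H$. We write
$A_t=C_0(X)\rtimes_{\sigma_t,r}H$, and we write $A_J$ for the completion
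of the finite sums with coefficients in $C_0(X\times J)$ in the norm
$\sup_t\norm{\cdot}_{A_t}$. The \emph{evaluation maps} are the
surjections $\ev_t\colon A_J\to A_t$, also written $a\mapsto a_t$.
\end{defn}

When $X$ is a point, $A_t=C^*_r(H,\sigma_t)$ and $A_J$ is the reduced
twisted crossed product of $C(J)$ considered in \cite{elpw}. For every
matrix $a$ over $A_J$ the function $t\mapsto\norm{a_t}$ is lower
semicontinuous, being a supremum of absolute values of continuous matrix
coefficients.

\begin{lem}
\label{baire}
Suppose $X$ is compact. Let $T\subset J$ be closed and nonempty, and let
$b\in A_J$. Assume that for every $t\in T$ the element $b_t$ is a
projection whose class lies in the image of
$(\ev_t)_*\colon K_0(A_J)\to K_0(A_t)$. Then there is $y\in K_0(A_J)$
such that $(\ev_t)_*y=[b_t]$ for all $t$ in a nonempty relatively open
subset of $T$.
\end{lem}

\begin{proof}
The algebra $A_J$ is unital and separable, so $K_0(A_J)$ is countable.
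For each $y\in K_0(A_J)$ fix projections $e,e'$ over $A_J$ with
$y=[e]-[e']$. For $m\in\N$, and for $v$ in a countable dense set of
matrices of the appropriate size over $A_J$, let $T(y,m,v)$ be the set of
$t\in T$ such that
\[
\norm{(v^*v-b\oplus e'\oplus1_m)_t}\le\tfrac14
\quad\text{and}\quad
\norm{(vv^*-e\oplus1_m)_t}\le\tfrac14.
\]
These sets are closed by lower semicontinuity. They cover $T$, by the
hypothesis and the surjectivity of $\ev_t$. By Baire's theorem one of
them has interior in $T$. For $t$ in that set the projections
$b_t\oplus e'_t\oplus1_m$ and $e_t\oplus1_m$ are equivalent
\cite[Lemma 6.3.1]{rll}, so $(\ev_t)_*y=[b_t]$.
\end{proof}

\section{Expanders in a group}
\label{monster}

Paths in graphs are assumed not to backtrack. By Lubotzky, Phillips and
Sarnak \cite{lps}, we can fix $d\ge10^4$ and a sequence
$(\Theta_n)_{n\ge1}$ of finite connected $d$-regular graphs with the
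following properties:
\begin{enumerate}
\item the girths are at least $20$ and tend to infinity, and the ratio of
diameter to girth is bounded;
\item on the orthogonal complement of the constants, the adjacency
operator $a_n$ of $\Theta_n$ has norm at most $2\sqrt d\le d/50$.
\end{enumerate}
Let $V_n$ be the vertex set of $\Theta_n$. We record two consequences of
the second property.

\begin{lem}
\label{mixing}
Let $B\subset V_n$.
\begin{enumerate}
\item If $|B|\le|V_n|/2$, then the compression of $a_n$ to $\ell^2(B)$
has norm at most $d/2+d/50$.
\item If $B$ spans at most $2|B|$ edges, then $|B|\le|V_n|/40$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\norm{a_n-dP}\le d/50$, where $P$ is the projection onto the
constants. The compression of $P$ has norm $|B|/|V_n|$, which gives the
first statement. For the second,
\[
4|B|\ge(a_n1_B,1_B)\ge\frac{d|B|^2}{|V_n|}-\frac{d|B|}{50},
\]
and $4/d+1/50<1/40$.
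\end{proof}

We now quote Osajda's theorem \cite[Theorem 2.7]{osa}. After passing to a
subsequence, there are a finitely generated free group $F$ and a
labelling of the oriented edges of the $\Theta_n$ by the set $S$ of free
generators and their inverses, with the following properties. Opposite
orientations have inverse labels; different edges leaving a vertex have
different labels; and a path in $\Theta_n$ of length at least one tenth
of the girth of $\Theta_n$ has a label which occurs on no other path in
any $\Theta_m$. This is the graphical $C'(1/10)$ condition.

We read labels of paths from right to left. Let $R$ be the normal
subgroup of $F$ generated by the labels of closed paths in the
$\Theta_n$, and put $\Gamma=F/R$. In the Cayley graph $\Cay(\Gamma)$ an
edge labelled $s\in S$ goes from $k$ to $sk$, so right translations
preserve labels.

\begin{defn}
A \emph{copy} of $\Theta_n$ is a label-preserving map
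$c\colon\Theta_n\to\Cay(\Gamma)$. We put $|c|=|V_n|$, and write
$\gamma(c)$ for the girth of $\Theta_n$.
\end{defn}

A copy is determined by the image of one vertex, which can be arbitrary.
We need three standard facts from graphical small cancellation theory.
\begin{itemize}
\item[(F1)] Every copy is an isometric embedding \cite{oll}, \cite{gs}.
We therefore treat copies as subgraphs.
\item[(F2)] Choose a free basis for each $\pi_1(\Theta_n)$. The
presentation of $\Gamma$ whose relators are the labels of these basis
loops is aspherical \cite{oll}, \cite{gru}.
\item[(F3)] Two distinct geodesics which meet exactly in their endpoints
bound a diagram consisting of a single face or of a chain of faces. Each
face is bounded by a simple closed path in a copy. If the last face
belongs to the copy $c$, then its boundary consists of terminal segments
of the two geodesics and at most one further arc, of length less than
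$\gamma(c)/10$. This is Strebel's classification of bigons \cite{str};
for the graphical setting see \cite{gs} or \cite[Section 3]{acgh}.
\end{itemize}
The condition on the labelling gives at once:
\begin{equation}
\label{piece}
\text{a path lying in two copies $c\ne c'$ has length less than }
\tfrac1{10}\min\{\gamma(c),\gamma(c')\}.
\end{equation}

\begin{lem}
\label{bigon}
Let $v$ be a vertex, or the midpoint of an edge, of $\Cay(\Gamma)$.
Suppose two geodesics from $1$ arrive at $v$ from different directions.
Then some copy $c$ contains a terminal segment of length at least
$2\gamma(c)/5$ of each of them.
\end{lem}

\begin{proof}
Suppose $v$ is a vertex. Apply (F3) to the parts of the geodesics between
$v$ and their last common vertex before $v$. Let the last face belong to
$c$ and have perimeter $\ell\ge\gamma(c)$. Each of the two terminal
segments is geodesic, so has length at most $\ell/2$. Hence each has
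length at least $\ell-\ell/2-\ell/10$.

For midpoints, subdivide every edge labelled by a free generator $s$ into
two edges with new labels $s',s''$. The subdivided graphs again satisfy
the $C'(1/10)$ condition. They define the free product of $\Gamma$ with a
free group, whose Cayley graph is a tree of subdivided Cayley graphs of
$\Gamma$ glued at cut points. The first case, applied to this group, gives
the result.
\end{proof}

\begin{defn}
A vertex $v$ is \emph{deep} in a copy $c$ if some geodesic from $1$ to
$v$ ends with a segment of length at least $\gamma(c)/4$ lying in $c$.
Let $D_c$ be the set of these vertices. An edge of $c$ is \emph{internal}
to $c$ if both its ends are in $D_c$.
\end{defn}

The next result contains all the geometry we will use.

\begin{prop}
\label{forest}
\mbox{}
\begin{enumerate}
\item The sets $D_c$ are pairwise disjoint.
\item The edges of $\Cay(\Gamma)$ which are internal to no copy form a
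forest. Moreover, $\Cay(\Gamma)$ has no loops or multiple edges.
\item At most $|c|/40$ vertices of a copy $c$ lie outside $D_c$.
\item If $c_0\ne c$, then at most $|c|/40$ vertices of $c$ lie in $c_0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose geodesics $\alpha$ and $\alpha'$ show that $v$ is deep in
different copies $c$ and $c'$. By \eqref{piece}, their longest common
terminal segment has length less than
$\min\{\gamma(c),\gamma(c')\}/10$. Let $w$ be its initial vertex. Then
$w\ne1$, and $\alpha$ and $\alpha'$ arrive at $w$ along different edges.
Let $c''$ be the copy provided by \lemref{bigon}. The part of $\alpha$
before $w$ ends with a segment of length at least
$\gamma(c)/4-\gamma(c)/10$ in $c$, and with a segment of length at least
$2\gamma(c'')/5$ in $c''$. So $c''=c$ by \eqref{piece}. In the same way
$c''=c'$, a contradiction.

(2) Call an edge at $v$ \emph{descending} if its other end is closer to
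$1$ than $v$ is. Suppose $v$ has at least two descending edges. Apply
\lemref{bigon} to geodesics ending with any two of them. Since
$2\gamma(c)/5-1\ge\gamma(c)/4$, both edges are internal to a copy. An
edge whose ends are equidistant from $1$ is also internal to a copy, by
\lemref{bigon} applied to its midpoint. Thus an edge which is internal to
no copy is the only descending edge at one of its ends. Such edges contain
no cycle, as one sees by looking at a vertex of the cycle farthest from
$1$. Finally, a loop or multiple edge at $1$ would be internal to a copy,
which is impossible because $1$ is not deep. By homogeneity there are
none anywhere.

(3) An edge of $c$ with both ends outside $D_c$ either belongs to the
forest in (2) or is internal to a copy $c'\ne c$. By (1), a cycle of edges
of the second kind would lie in a single $c'$, contradicting
\eqref{piece}. So the vertices of $c$ outside $D_c$ span a union of two
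forests in $c$, and \lemref{mixing} applies.

(4) By (F1) and (2), an edge with both ends in $c_0$ is an edge of $c_0$.
By \eqref{piece}, the vertices of $c$ lying in $c_0$ therefore span a
forest in $c$. Again \lemref{mixing} applies.
\end{proof}

We turn to the cocycles. Let $\nu\colon F\to\Z$ send each free generator
to $1$.

\begin{lem}
\label{cocycle}
There are normalized $2$-cocycles $\sigma_\theta$ on $\Gamma$, for
$\theta=(\theta_n)\in\R^\N$, with the following properties.
\begin{enumerate}
\item We have $\sigma_\theta=\exp(i\kappa_\theta)$ for a real $2$-cocycle
$\kappa_\theta$, and each $\kappa_\theta(g,k)$ is a linear function of
finitely many of the $\theta_n$.
\item The associated unitaries satisfy $u_{s^{-1}}=u_s^*$ for $s\in S$,
and
\[
u_{s_m}\cdots u_{s_1}=\exp\bigl(i\theta_n\nu(s_m\cdots s_1)\bigr)
\]
whenever $s_m\cdots s_1$ is the label of a closed path in $\Theta_n$.
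\end{enumerate}
\end{lem}

\begin{proof}
By (F2), $R/[R,R]$ is a free $\Z\Gamma$-module on the chosen relators, so
$R/[F,R]$ is a free abelian group on them. Let
$\chi_\theta\colon R/[F,R]\to\R$ send a chosen relator $r$ from
$\Theta_n$ to $\theta_n\nu(r)$. The same formula then holds for the label
of any closed path in $\Theta_n$.

The group $F/[F,R]$ is a central extension of $\Gamma$ by $R/[F,R]$. The
elements of $S\cup\{1\}$ are distinct in $\Gamma$ by \propref{forest}, so
we can choose a section $g\mapsto\tilde g$ which lifts each of them to its
own class. Put
\[
\kappa_\theta(g,k)=\chi_\theta\bigl(\tilde g\,\tilde k\,
(\widetilde{gk})^{-1}\bigr).
\]
Then $z\tilde g\mapsto e^{i\chi_\theta(z)}u_g$, for $z\in R/[F,R]$, is a
homomorphism on $F/[F,R]$, and both properties follow.
\end{proof}

\section{From expanders to codes}
\label{codes}

Let $\mathcal M$ be the set of $d$-element subsets of $S$. Fix a multiple
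$r\ge20$ of $4$ with $2^{r/4}\ge8|\mathcal M|$. Put $\Al=\F_2^r$, and
identify $\mathcal M$ with a subset of $\Al\setminus\{0\}$. We call the
elements of $\mathcal M$ \emph{marked}. Define $w_n\in\Al^{V_n}$ by
letting $w_n(v)$ be the set of labels of the edges leaving $v$. We give
$\Al^{V_n}$ its standard $\F_2$-valued bilinear form.

\begin{lem}
\label{code}
For each $n$ there is an $\F_2$-subspace $C_n\subset\Al^{V_n}$ containing
$w_n$ such that
\begin{enumerate}
\item $w_n$ is the only element of $C_n$ which takes marked values at
half or more of the vertices;
\item every nonzero element of $C_n^\perp$ is nonzero at $|V_n|/10$ or
more vertices.
\end{enumerate}
\end{lem}

\begin{proof}
We use the random coding argument of Gilbert and Varshamov. Put $N=|V_n|$
and $m=3rN/4$. Choose $y_1,\dots,y_m$ independently and uniformly from
the hyperplane $w_n^\perp$, and let $C_n=\{y_1,\dots,y_m\}^\perp$.

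A word other than $0$ and $w_n$ lies in $C_n$ with probability $2^{-m}$.
At most $2^N|\mathcal M|^N2^{rN/2}$ words are marked at half or more of
the vertices. So (1) fails with probability at most
$(2|\mathcal M|2^{-r/4})^N\le4^{-N}$.

Every nontrivial linear combination of the $y_i$ is uniformly distributed
in $w_n^\perp$. At most $2^N2^{rN/10}$ words have support smaller than
$N/10$. So (2) fails with probability at most
\[
2^m\,2^N\,2^{rN/10}\,2^{1-rN}=2^{1+N-3rN/20}\le2\cdot4^{-N}.
\]
The sum of the two probabilities is less than $1$.
\end{proof}

Let $\Gamma$ act on the compact group $\Al^\Gamma$ by $(gx)(k)=x(kg)$, and
put
\[
X=\{x\in\Al^\Gamma:x\circ c\in C_n
\text{ for every $n$ and every copy $c$ of }\Theta_n\}.
\]
This is a closed invariant subgroup.

\begin{defn}
A copy $c$ of $\Theta_n$ is \emph{special} for $x\in\Al^\Gamma$ if
$x\circ c=w_n$.
\end{defn}

Every vertex is subject to infinitely many constraints, so it is not even
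clear that $X\ne0$. The deep vertices provide the room we need.

\begin{lem}
\label{solve}
Every copy $c_0$ is special for some $x\in X$.
\end{lem}

\begin{proof}
Prescribe $x$ on $c_0$ so that $c_0$ is special. By compactness it
suffices to extend $x$ so as to satisfy the constraints from a finite set
$\CC$ of copies different from $c_0$. These constraints form an
inhomogeneous linear system in the values of $x$ off $c_0$, and it is
enough to show that its linear forms are independent.

Suppose they are not. Then there are $y_c$ for $c\in\CC$, not all zero,
with $\sum y_c=0$ off $c_0$. Here $y_c$ is an element of the appropriate
$C_n^\perp$, transported to $c$ and extended by zero. Discarding some
copies, we may assume that every $y_c$ is nonzero. Let $E_c$ be the set of
vertices in $D_c\cap\supp y_c$ which do not lie in $c_0$. By
\propref{forest} and \lemref{code}, the $E_c$ are disjoint and
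\[
|E_c|\ge\Bigl(\frac1{10}-\frac1{40}-\frac1{40}\Bigr)|c|=\frac{|c|}{20}.
\]
Since $\sum y_c$ vanishes on $E_c$, every vertex of $E_c$ belongs to some
other copy $c'\in\CC$, and it cannot be deep in $c'$. Therefore
\[
\sum_{c\in\CC}\frac{|c|}{20}\le\sum_{c'\in\CC}\frac{|c'|}{40},
\]
which is absurd.
\end{proof}

\section{The projections}
\label{proj}

For $s\in S$ let $e_s$ be the characteristic function of the clopen set of
$x\in\Al^\Gamma$ such that $x(1)$ is marked and contains $s$. Put
\[
h=\sum_{s\in S}e_{s^{-1}}u_se_s.
\]
For every $\theta$ this is a self-adjoint element of
$C(\Al^\Gamma)\rtimes_{\sigma_\theta,r}\Gamma$, and we use the same letter
for its restrictions to invariant subspaces of $\Al^\Gamma$.

Let $\Delta(x)$ be the subgraph of $\Cay(\Gamma)$ which contains the edge
from $k$ to $sk$ exactly when $x(k)$ and $x(sk)$ are marked, $s\in x(k)$,
and $s^{-1}\in x(sk)$. Its degrees are at most $d$. The operator
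$\pi_x(h)$ is the adjacency operator of $\Delta(x)$ with its entries
multiplied by scalars of modulus one.

A special copy is a connected component of $\Delta(x)$. In particular, by
\eqref{piece}, different special copies are disjoint. We thus have a
decomposition
\begin{equation}
\label{decomp}
\pi_x(h)=h_0\oplus\bigoplus_{c\text{ special}}h_c,
\end{equation}
where $h_0$ acts on the vertices lying in no special copy.

\begin{prop}
\label{gap}
Let $\theta\in\R^\N$ and $x\in\Al^\Gamma$.
\begin{enumerate}
\item Let $c$ be a special copy of $\Theta_n$. Then $h_c$ is unitarily
equivalent to $a_n$ if $\theta_n=0$, and to $-a_n$ if $\theta_n=\pi$.
\item If $x\in X$, then $\norm{h_0}\le3d/5$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Consider the matrix with entry $e^{i\theta_n\nu(s)}$ on each edge of
$\Theta_n$ labelled $s$. By \lemref{cocycle}, the product of its entries
around any closed path is the same as for $h_c$. Hence the two matrices
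are conjugate by a diagonal unitary. Now use $\nu(s)=\pm1$.

(2) Split $h_0$ into two self-adjoint parts according to
\propref{forest}. The edges internal to no copy form a forest of degree at
most $d$, so they contribute an operator of norm at most
$2\sqrt d\le d/50$.

Every other edge contributing to $h_0$ is internal to a copy $c$ which is
not special. The sets $D_c$ are disjoint, so these edges contribute a
direct sum over $c$. Since $x\in X$ and $c$ is not special,
\lemref{code} shows that $x$ is marked at fewer than half of the vertices
of $c$. The summand for $c$ is dominated entrywise by the compression of
the adjacency operator of $c$ to those vertices. By \lemref{mixing} its
norm is at most $d/2+d/50$. Altogether $\norm{h_0}\le d/2+2d/50<3d/5$.
\end{proof}

Fix a continuous function $f\colon\R\to[0,1]$ which vanishes on
$(-\infty,3d/5]$ and has $f(d)=1$. Then $f(a_n)$ is a projection of rank
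one, and $f(-a_n)=0$. So for $\theta\in\{0,\pi\}^\N$ the element $f(h)$ of
$C(X)\rtimes_{\sigma_\theta,r}\Gamma$ is a projection. In the
representation $\pi_x$ it has rank one on each special copy of $\Theta_n$
with $\theta_n=0$, and it vanishes elsewhere.

We next run a path through all these values of $\theta$, using the Gray
code. Let $T\subset[0,1]$ be the middle-thirds Cantor set. For
$t=\sum_{n\ge1}2\epsilon_n3^{-n}$ with $\epsilon_n\in\{0,1\}$, put
$\epsilon_0=0$ and
\[
\theta_n(t)=\pi|\epsilon_n-\epsilon_{n-1}|.
\]
Extend each $\theta_n$ affinely across the \emph{gaps} of $T$, by which we
mean the closures of the components of $[0,1]\setminus T$. Each
$\theta_n$ is continuous, so
\begin{equation}
\label{path}
\sigma_t:=\sigma_{\theta(t)}\qquad(0\le t\le1)
\end{equation}
is a homotopy of cocycles on $\Gamma$, with $\sigma_0=1$.

\begin{lem}
\label{gray}
The map $t\mapsto\theta(t)$ takes $T$ onto $\{0,\pi\}^\N$. On each gap
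exactly one coordinate $\theta_n$ is not constant.
\end{lem}

\begin{proof}
The first statement is clear. The digit sequences of the endpoints of a
gap agree before some position $n$, and from there on they are
$0,1,1,\dots$ and $1,0,0,\dots$. So the two values of $\theta_m$ differ
when $m=n$ and agree otherwise.
\end{proof}

\section{Groups}

Let $M$ be the Pontryagin dual of $X$, and put $G=M\rtimes\Gamma$. As a
$\Gamma$-module, $M$ is a quotient of $(\F_2\Gamma)^r$, so $G$ is finitely
generated. Pull the cocycles \eqref{path} back to $G$. The Fourier
transform on $M$ gives
\[
A_t:=C^*_r(G,\sigma_t)\cong C(X)\rtimes_{\sigma_t,r}\Gamma.
\]
For every compact interval $J\subset[0,1]$ it likewise identifies the two
versions of $A_J$, compatibly with evaluation. The formula for $h$ defines
a self-adjoint element of each $A_J$.

\begin{thm}
\label{group}
There are a finitely generated group and a homotopy of $2$-cocycles on it
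for which some evaluation map does not induce an isomorphism on $K_0$.
More precisely, for the group $G$ above at least one of the following
holds:
\begin{enumerate}
\item for some $t\in T$, the map
$K_0(A_{[0,1]})\to K_0(C^*_r(G,\sigma_t))$ is not surjective;
\item for some gap $J$ and some endpoint $t$ of $J$, the map
$K_0(A_J)\to K_0(C^*_r(G,\sigma_t))$ is not injective.
\end{enumerate}
\end{thm}

\begin{proof}
Assume that (1) fails. Put $b=f(h)\in A_{[0,1]}$, so that $b_t$ is a
projection for $t\in T$. By \lemref{baire} there is $y\in K_0(A_{[0,1]})$
with $(\ev_t)_*y=[b_t]$ on a nonempty relatively open subset of $T$. This
subset contains both endpoints of some gap $J$. Let $\theta_n$ be the
coordinate which varies on $J$, and name the endpoints $t_0$ and $t_\pi$
according to the value of $\theta_n$.

Let $z\in C(X)$ be the characteristic function of the set of $x$ such that
the vertex $1$ lies in a special copy of $\Theta_n$. This set is clopen,
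because only finitely many copies of $\Theta_n$ contain $1$. The operator
$\pi_x(z)$ is the projection onto the vertices of the special copies of
$\Theta_n$. In particular, $z$ commutes with $h$.

Cutting $h$ down by $1-z$ removes from \eqref{decomp} the summands
belonging to $\Theta_n$. For $m\ne n$ we have $\theta_m\in\{0,\pi\}$ on
all of $J$. By \propref{gap}, then,
\[
b'=f\bigl((1-z)h\bigr)
\]
is a projection in $A_J$. Moreover, $b=b'+f(zh)$ on $J$, and the two terms
are orthogonal.

At $t_\pi$ we have $f(zh)=0$. At $t_0$ the element $q=f(zh)$ is a
projection, and it is nonzero by \lemref{solve}. The canonical trace on
$C^*_r(G,\sigma_{t_0})$ is faithful, so $[q]\ne0$. Hence the class
\[
y|_J-[b']\in K_0(A_J)
\]
evaluates to $0$ at $t_\pi$ and to $[q]\ne0$ at $t_0$. This proves (2).
\end{proof}

\section{Groupoids}
\label{groupoids}

With a unit space at our disposal we can tell the $K$-groups apart as
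abstract groups. The invariant will be the set of primes dividing an
element. Throughout this section $q$ denotes a prime. Put
\[
L=\bigoplus_q\Z/q\Z\quad\text{and}\quad\Lambda=\Gamma\times L,
\]
and pull the cocycles $\sigma_\theta$ back to $\Lambda$. The group $L$
acts on the compact space
\[
\Omega=\prod_q\bigl(\Z/q\Z\sqcup\{*\}\bigr)
\]
by translating each coordinate and fixing the symbols $*$. List the finite
sets of primes, without repetition, as $P_1,P_2,\dots$, and put
\[
\Omega_n=\{\omega\in\Omega:\omega_q\ne*\text{ exactly when }q\in P_n\}.
\]
This is an $L$-orbit of cardinality $\prod_{q\in P_n}q$.

Choose one copy of each $\Theta_n$, and let $x_n\in\Al^\Gamma$ equal $w_n$
on that copy and $0$ elsewhere. (The codes play no role in this section.)
The graph $\Delta(x_n)$ has just the edges of the chosen copy, which is
the only special copy for $x_n$. In particular, the points $gx_n$, for
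$g\in\Gamma$ and $n\ge1$, are all different. Inside the $\Lambda$-space
$\Al^\Gamma\times\Omega$ put
\[
U_n=\Gamma x_n\times\Omega_n,\qquad
U=\bigcup_nU_n,\qquad
Y=\overline U\setminus(\{0\}\times\Omega).
\]
Then $Y$ is locally compact and invariant. The condition that a given copy
be special is clopen and is satisfied by only finitely many points of $U$.
So the points of $U$ are isolated in $Y$, and $U$ is open and dense. Every
compact subset of $Y$ is covered by finitely many sets of the form
$\{(x,\omega):x(k)\ne0\}$, and therefore meets each $U_n$ in a finite set.

Put
\[
B_\theta=C_0(Y)\rtimes_{\sigma_\theta,r}\Lambda
\quad\text{and}\quad
I_\theta=C_0(U)\rtimes_{\sigma_\theta,r}\Lambda,
\]
so that $I_\theta$ is an ideal of $B_\theta$.

\begin{prop}
\label{divisible}
For every infinite set $P$ of primes there are $\theta\in\{0,\pi\}^\N$ and
an element of $K_0(B_\theta/I_\theta)$ which is divisible by a prime $q$
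if and only if $q\in P$.
\end{prop}

\begin{proof}
Let $E$ be the infinite set of those $n$ for which $P_n$ is an initial
segment of $P$. Put $\theta_n=0$ for $n\in E$ and $\theta_n=\pi$
otherwise. The functions $e_s$ have compact support in $Y$, so
$h\in B_\theta$.

In the regular representation at $(x,\omega)\in U_n$, the element $h$ acts
as $\pi_x(h)\otimes1$ on $\ell^2(\Gamma)\otimes\ell^2(L)$. By
\propref{gap}(1), $\pi_x(h)$ is equivalent to $a_n\oplus0$ if $n\in E$ and
to $(-a_n)\oplus0$ otherwise. These representations form a faithful
family, so $p=f(h)$ is a projection. We show that its class $[p]$ in
$K_0(B_\theta/I_\theta)$ has the required property.

First let $q\in P$. For $j\in\Z/q\Z\sqcup\{*\}$ let $z_j$ be the
characteristic function of $\{\omega_q=j\}$. These are multipliers of
$B_\theta$ commuting with $p$. The set $E'=\{n\in E:q\notin P_n\}$ is
finite, and so is
\[
O=\Bigl\{(x,\omega)\in\bigcup_{n\in E'}U_n:x(1)\ne0\Bigr\}.
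\]
We claim that $pz_*=p1_O$. In the regular representation at a point of
$U_n$, both sides vanish if $n\notin E'$. If $n\in E'$ both sides equal
$p$, since $z_*=1$ on $U_n$ and $p$ is supported on the special copy. Thus
$pz_*\in I_\theta$. The remaining $q$ projections $pz_j$ are conjugate to
one another under the unitaries from $\Z/q\Z\subset L$, which commute with
$p$. Hence $[p]=q[pz_0]$.

Now let $q\notin P$. Since $L$ is amenable, we have
$B_\theta=(C_0(Y)\rtimes L)\rtimes_{\sigma_\theta,r}\Gamma$, where the
inner crossed product is the full one. Induce the natural representation
of $C_0(Y)\rtimes L$ on $\ell^2(\{x_n\}\times\Omega_n)$ to a
representation $\rho_n$ of $B_\theta$ on
$\ell^2(\Gamma)\otimes\ell^2(\Omega_n)=\ell^2(U_n)$. Compactly supported
functions act with finite rank, so $\rho_n$ takes values in the compact
operators $\K$. Moreover, the homomorphism $(\rho_n)$ maps $I_\theta$ into
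$\bigoplus_n\K$. Taking ranks, we get a homomorphism
\[
K_0(B_\theta/I_\theta)\longrightarrow
K_0\Bigl(\prod_n\K\Big/\bigoplus_n\K\Bigr)\longrightarrow
\prod_n\Z\Big/\bigoplus_n\Z.
\]
For every $n$ in the infinite set $E$, the rank of $\rho_n(p)$ is
$|\Omega_n|$, which is prime to $q$. So the image of $[p]$, and hence
$[p]$ itself, is not divisible by $q$.
\end{proof}

The quotient $B_\theta/I_\theta$ is not a reduced crossed product. As in
\cite{hls}, we realize its $K$-theory by a mapping cone.

\begin{thm}
\label{groupoid}
There is a compact metrizable $\Lambda$-space $Z$ with the following
property. For the $r$-discrete groupoid $\G=\Lambda\ltimes Z$ and the
homotopy \eqref{path}, the groups
\[
K_1\bigl(C^*_r(\G,\sigma_t)\bigr)\qquad(0\le t\le1)
\]
fall into continuum many isomorphism classes. In particular, there is a
continuous real $2$-cocycle $\kappa$ on $\G$ such that
\[
K_1\bigl(C^*_r(\G,e^{i\kappa})\bigr)\not\cong K_1\bigl(C^*_r(\G)\bigr).
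\]
\end{thm}

\begin{proof}
Let
\[
Z_0=\{(y,s)\in Y\times[0,1):s>0\text{ or }y\in U\},
\]
an open invariant subset of $Y\times[0,1)$, and let $Z$ be its one-point
compactification. The algebra $C_0(Z_0)\rtimes_{\sigma_\theta,r}\Lambda$
is the ideal
\[
C_0\bigl((0,1),B_\theta\bigr)+C_0\bigl([0,1),I_\theta\bigr)
\]
of $C_0([0,1),B_\theta)$. The second summand is a contractible ideal, and
the quotient by it is $C_0((0,1),B_\theta/I_\theta)$. Therefore
\[
K_1\bigl(C_0(Z_0)\rtimes_{\sigma_\theta,r}\Lambda\bigr)
\cong K_0(B_\theta/I_\theta).
\]

Evaluation at the point at infinity is equivariantly split, so the
sequence
\[
0\to C_0(Z_0)\rtimes_{\sigma_\theta,r}\Lambda
\to C^*_r(\G,\sigma_\theta)\to C^*_r(\Lambda,\sigma_\theta)\to0
\]
is split exact. (For exactness in the middle, approximate an element of
the kernel by finite sums and subtract their values at infinity.) Thus
$K_0(B_\theta/I_\theta)$ is a direct summand of
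$K_1(C^*_r(\G,\sigma_\theta))$.

By \propref{divisible} and \lemref{gray}, every infinite set of primes is
the set of prime divisors of some element of $K_1(C^*_r(\G,\sigma_t))$,
for some $t$. Each of these groups is countable, so each isomorphism class
accounts for only countably many sets of primes. Hence there are continuum
many classes. For the last statement, take a value of $t$ whose class
differs from that of $t=0$, and put $\kappa=\kappa_{\theta(t)}$.
\end{proof}

\begin{rem}
If $Z$ is replaced by $Z\times\T$, with the trivial action on $\T$, then
$K_0(B_\theta/I_\theta)$ becomes a direct summand of both $K$-groups, and
the theorem holds for $K_0$ as well. By \cite{be1} and \cite{be2}, the
algebras $C^*_r(\G,\sigma_t)$ are also the reduced crossed products of
$C(Z)$ by twisted actions of the inverse semigroup of open $\G$-sets. So
homotopy invariance fails on the inverse semigroup side too.
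\end{rem}

\section{Application}

\thmref{groupoid} has a consequence for ordinary actions on simple
$C^*$-algebras. We use a theorem of Meyer \cite{mey}: every action of a
countable group on a separable nuclear $C^*$-algebra is equivariantly
$KK$-equivalent to a pointwise outer action on a Kirchberg algebra.

\begin{thm}
There are a Kirchberg algebra $D$ and a point-norm continuous path
$(\alpha^t)_{0\le t\le1}$ of pointwise outer actions of $\Lambda$ on $D$
such that the $K_1$-groups of the simple $C^*$-algebras
$D\rtimes_{\alpha^t,r}\Lambda$ fall into continuum many isomorphism
classes.
\end{thm}

\begin{proof}
Let $\beta$ be a pointwise outer action of $\Lambda$ on a Kirchberg
algebra $D_0$ which is $KK^\Lambda$-equivalent to $C(Z)$. Let $v^t$ be the
regular $\overline{\sigma_t}$-representation on $\ell^2(\Lambda)$. Put
$D=D_0\otimes\K$ and $\alpha^t=\beta\otimes\Ad v^t$. Each $v^t_g$ depends
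strongly continuously on $t$, so the path is point-norm continuous. The
actions are pointwise outer, so the reduced crossed products are simple
by Kishimoto's theorem \cite{kis}.

Tensoring the $KK^\Lambda$-equivalence with $(\K,\Ad v^t)$ and applying
reduced descent shows that $D\rtimes_{\alpha^t,r}\Lambda$ is
$KK$-equivalent to
\[
(C(Z)\otimes\K)\rtimes_r\Lambda\cong C^*_r(\G,\sigma_t)\otimes\K.
\]
Here the isomorphism sends the unitary corresponding to $g$ to
$u_g\otimes v^t_g$. Now apply \thmref{groupoid}.
\end{proof}

\end{document}
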